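\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{note}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}

\title{Communication Cost for Broadcasting Sparse Updates of Linear Functions to Any Number of Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source broadcasts a single packet to $K$ receivers so that each can refresh a stored linear function of a message, at most $\epsilon$ of whose symbols have changed. Prakash and M\'edard found the least cost of a linear encoder for two receivers and left larger $K$ open. For three receivers and arbitrary functions, we give the optimal cost in closed form and show that linear encoders attain it among all encoders. For every $K$, we give a linear program whose value bounds the cost of every encoder from below. Over large fields this value is attained, up to a vanishing term, after almost every change of basis of the message. The encoders that attain it are non-linear, and this cannot be avoided: linear encoders are suboptimal for four receivers, and can lose a factor of order $K$. Finally, no computable formula covers all instances. With five receivers, binary functions and $\epsilon=1$, it is undecidable whether the optimal cost equals four.
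\end{abstract}

\section{Introduction}

We study the function update problem of Prakash and M\'edard~\cite{PM}. Several storage nodes hold linear functions of a file, and a few symbols of the file are then altered. The source sees only the new file, and it must bring all the nodes up to date with one broadcast that is as short as possible.

\subsection{Broadcast Setting}

Receiver $i\in[K]$ is specified by an $m_i\times n$ matrix $A_i$ of rank $m_i$ over $\F_q$, with row space $\C_i$. A message is a matrix $X\in\F_q^{n\times L}$ whose rows are the $n$ message symbols. An update $E\in\F_q^{n\times L}$ has at most $\epsilon\ge1$ non-zero rows. An encoder is any function $f$ on $\F_q^{n\times L}$. It is \emph{valid} if $f(X+E)$ and $A_iX$ determine $A_i(X+E)$ for all $i$, $X$ and $E$. Its cost is $L^{-1}\log_q|\mathrm{Range}(f)|$.

Let $\ell_L$ be the least cost of a valid encoder, and let $\ell_L^{\lin}$ be the least cost of a valid $\F_q$-linear encoder. Let $\ell_\infty$ and $\ell_\infty^{\lin}$ be their infima over $L$. The model of~\cite{PM} is $L=1$. A general $L$ amounts to keeping the matrices and taking the message symbols from $\F_{q^L}$. Throughout, $k_i=\min(m_i,2\epsilon)$.

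For large $q$, it is shown in~\cite{PM} that one receiver costs $k_1$. For two receivers with $m_1,m_2>2\epsilon$, it is shown that $\ell_1^{\lin}=4\epsilon-\theta_{12}$, where $\theta_{12}$ is a parameter of $\C_1\cap\C_2$ that we recall in Section~\ref{sec:three}. For $K$ receivers with no triple intersections, \cite[Sec.~V-D]{PM} proposes the lower bound $2K\epsilon-\sum\theta_{ij}$ and asks whether it can be achieved. Two examples will show that more than pairwise information is needed.

\begin{example}\label{ex:tri}
The message consists of three blocks $x,y,z$, each of length $m\ge2\epsilon$. Three receivers hold $(x,y)$, $(y,z)$ and $(z,x)$. We will see that the optimal cost is $4\epsilon$, although every $\theta_{ij}$ is zero.
\end{example}

\begin{example}\label{ex:four}
Let $n=5$ and $\epsilon=1$. Let $u_{ij}=u_{ji}$, $1\le i<j\le4$, be six vectors that span $\F_q^5$ and sum to zero. Four receivers have $\C_i=\langle u_{ij}:j\ne i\rangle$. These are the nodes of a repair-by-transfer minimum bandwidth regenerating (MBR) code~\cite{SRKR}. We will see that non-linear encoders beat all linear ones for most choices of the $u_{ij}$.
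\end{example}

\subsection{Summary of Results}

\begin{enumerate}
\item For $K=3$ and arbitrary matrices, $\ell_\infty=\ell_\infty^{\lin}=k_1+k_2+k_3-\Theta$, with $\Theta$ given in closed form. For large $q$ we also determine $\ell_1^{\lin}$ (Theorem~\ref{thm:three}). This contains the two-receiver formula of~\cite{PM} and extends its converse to non-linear encoders.
\item For every $K$, we define a linear program whose value $\beta$ depends only on $\epsilon$ and the arrangement of the subspaces $\C_i$. Every encoder costs at least $\beta$. For \emph{every} arrangement and almost every invertible $G$, the instance $A_1G,\dots,A_KG$ has $\ell_1=\beta+o(1)$ as $q\to\infty$ (Theorem~\ref{thm:typ}).
\item Linear encoders are not optimal for $K=4$, whatever the block length. For random matrices and $L=1$, they lose a factor of at least $K/4-o(1)$ (Theorem~\ref{thm:gap}).
\item For $K=5$, it is undecidable whether $\ell_\infty=4\epsilon$, and likewise for $\ell_\infty^{\lin}$. This holds even for $\epsilon=1$ and binary codes that intersect trivially in pairs (Theorem~\ref{thm:undec}). Hence the first result has no analogue for general $K$.
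\end{enumerate}

\subsection{Related Work}

\emph{Coding for Updates:} The one-receiver lower bound goes back to Nakkiran, Shah and Rashmi~\cite{NSR}. Ghosh and Natarajan~\cite{GN} study one receiver over small fields. Ghosh, Krishnan and Natarajan~\cite{GKN} study many receivers that each store a subset of the coordinates.

\emph{Linear Computation Broadcast:} If the positions of the update were known to everyone, the problem would be one of linear computation broadcast. That problem was solved for two users by Sun and Jafar~\cite{SJ}, whose bound also yields our converse for two receivers. It was solved for three users by Yao and Jafar~\cite{YJ3}. In our setting each receiver stands for many such users, one per set of positions, so the three-user theorem does not apply. Section~\ref{sec:three} nevertheless follows~\cite{YJ3} in its use of functional submodularity and in the kinds of symbols that are sent.

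Yao and Jafar~\cite{YJK} also found the capacity for many symmetric users with uniformly random coefficients, using the interference alignment of~\cite{CJ}. For a multiple access problem, Sun~\cite{Sun4,SunK} showed that capacity can depend on a cross-ratio. He also obtained the generic symmetric capacity by aligning sets and splitting subspace configurations into balanced parts. Section~\ref{sec:many} uses related ideas, but the arrangement of the $\C_i$ is arbitrary there, and only the basis of the message is random. Its converse is a Brascamp--Lieb type inequality (cf.~\cite{BCCT}), proved with a Harder--Narasimhan filtration~\cite{HN}. That non-linear codes can beat linear ones is known in index coding~\cite{LS}.

\emph{Undecidability:} Solvability of network and index coding is undecidable~\cite{Li}, and so is a strict threshold question for the index coding rate~\cite[Thm.~9]{Bag}. Those results place no bound on the number of receivers. We reduce from word problems for groups, as K\"uhne and Yashfe~\cite{KY} do for matroids. Our encoding of equations by invariant subspaces adapts the universality constructions for quiver Grassmannians~\cite{Rei,Rin}.

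Section~\ref{sec:back} collects facts about valid encoders. Sections~\ref{sec:three}, \ref{sec:many} and~\ref{sec:undec} treat three receivers, any number of receivers, and undecidability. Section~\ref{sec:conc} concludes.

\emph{Notation:} The rank of a matrix $A$ is $\rho(A)$, and $|_S$ denotes restriction to the coordinates in $S\subseteq[n]$. For a subspace $W\subseteq\F_q^n$ of row vectors, $WX$ is the tuple $(wX)_{w\in W}$. We regard $W^L=W\otimes\F_q^L$ as a space of linear functionals of $X$. Entropies are in base $q$.

\section{Background on Valid Encoders}\label{sec:back}

\begin{defn}
A set $S\subseteq[n]$ is an \emph{$i$-core} if $|S|=\rho(A_i|_S)=k_i$. For a subspace $W\subseteq\C_i$, let $\theta_i(W)$ be the minimum of $\dim W|_S$ over all $i$-cores $S$.
\end{defn}

\begin{lem}\label{lem:valid}
An encoder $f$ is valid if and only if, for every $i$, there are no $X,X'$ with $f(X)=f(X')$ and $A_i(X-X')=A_iE$ for some $E\neq0$ whose non-zero rows lie in an $i$-core.
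\end{lem}
\begin{proof}
Two new messages $X,X'$ are compatible with the same side information at receiver $i$ exactly when $A_i(X-X')=A_iE$ for some $E$ with at most $2\epsilon$ non-zero rows. The span of any $2\epsilon$ columns of $A_i$ lies in the span of an $i$-core. For $E$ supported on an $i$-core, $A_iE=0$ only if $E=0$.
\end{proof}

\begin{defn}
A \emph{profile} is a real function $g$ on the subspaces of $\F_q^n$ such that $g(0)=0$, $\;0\le g(W)-g(U)\le\dim W-\dim U$ whenever $U\subseteq W$, and
\begin{equation}\label{eq:super}
g(U+W)+g(U\cap W)\ \ge\ g(U)+g(W)\quad\text{for all }U,W.
\end{equation}
\end{defn}

\begin{lem}\label{lem:profile}
Let $f$ be a valid encoder of cost $\ell$, let $X$ be uniform, and put $g(W)=I(f(X);WX)/L$. Then $g$ is a profile with $g(\F_q^n)\le\ell$. For each $i$-core $S$, the subcode $\mathcal Z=\{c\in\C_i:c|_S=0\}$ satisfies $g(\C_i)-g(\mathcal Z)=k_i$. Consequently $s_i:=g(\C_i)-k_i\ge0$, and
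\begin{equation}\label{eq:slack}
g(W)\ \le\ s_i+\theta_i(W)\quad\text{for all }W\subseteq\C_i .
\end{equation}
\end{lem}
\begin{proof}
Put $h(W)=\dim W-g(W)=H(WX\mid f(X))/L$. Then
\[
h(U+W)-h(U)=H(WX\mid UX,f(X))/L .
\]
For $U\subseteq W$, this lies between $0$ and $\dim W-\dim U$. In general, it does not decrease when $U$ is replaced by $U\cap W$, which gives~\eqref{eq:super}. Also, $Lg(\F_q^n)=H(f(X))\le L\ell$.

If $\mathcal ZX=\mathcal ZX'$, then $A_i(X-X')=A_iE$ for some $E$ supported on $S$. By Lemma~\ref{lem:valid}, $f(X)$ and $\mathcal ZX$ therefore determine $A_iX$. So $h(\C_i)=h(\mathcal Z)$, which says that $g(\mathcal Z)=s_i$. Finally, $g(W)\le g(W\cap\mathcal Z)+\dim W|_S\le s_i+\dim W|_S$.
\end{proof}

A linear encoder is described by the space $\Hc\subseteq(\F_q^n)^L$ of functionals that it reveals, and its cost is $\dim\Hc/L$. For $L=1$, the next statement is the criterion of~\cite{PM,GN}. It says that $\Hc$ must behave like a maximally recoverable subcode inside each $\C_i$.

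\begin{cor}\label{cor:lin}
A linear encoder is valid if and only if, for every $i$ and every $i$-core $S$, restriction to $S$ maps $\Hc\cap\C_i^L$ onto $(\F_q^S)^L$.
\end{cor}
\begin{proof}
Here $g(W)=\dim(\Hc\cap W^L)/L$, so necessity follows from Lemma~\ref{lem:profile}. Conversely, every functional in $\Hc\cap\C_i^L$ vanishes on a matrix $E$ as in Lemma~\ref{lem:valid}, and surjectivity forces $E=0$.
\end{proof}

\section{Communication Cost for Three Receivers}\label{sec:three}

In this section $K=3$, $k=k_1+k_2+k_3$, and $\{a,b,c\}=\{1,2,3\}$. Write $\C_{ab}=\C_a\cap\C_b$, $\;\C_{123}=\C_1\cap\C_2\cap\C_3$ and $\D_a=\C_a\cap(\C_b+\C_c)$. Define
\begin{align*}
\tau&=\min_i\theta_i(\C_{123}), & \theta_{ab}&=\min\big(\theta_a(\C_{ab}),\theta_b(\C_{ab})\big),\\
\sigma_a&=\theta_a(\C_{ab}+\C_{ac}), & \omega_a&=\theta_a(\D_a).
\end{align*}
Inclusions between the subspaces give $\tau\le\theta_{ab}\le\sigma_a\le\omega_a\le k_a$. Let
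\begin{equation}\label{eq:Theta}
\Theta\ =\ \min_{a}\ \min\Big(\omega_a+\theta_{bc},\ \frac{\tau+\sigma_a+\omega_b+\omega_c}{2}\Big),
\end{equation}
and let $\nu=\sum_i\binom{n}{k_i}$.

\begin{thm}\label{thm:three}
For arbitrary matrices $A_1,A_2,A_3$, the following hold.
\begin{enumerate}[a)]
\item $\ell_L\ge k-\Theta$ for all $q$ and $L$.
\item If $q>\nu$, then $\ell_1^{\lin}=k-\lfloor\Theta\rfloor$, and no encoder with $L=1$ uses fewer whole symbols.
\item If $L$ is even and $q^{L/2}>\nu$, then $\ell_L=\ell_L^{\lin}=k-\Theta$. In particular, $\ell_\infty=\ell^{\lin}_\infty=k-\Theta$ over every field.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Converse:} Take $g$ from Lemma~\ref{lem:profile} and put $s=s_1+s_2+s_3$. Applying~\eqref{eq:super} to $\C_a$ and $\C_b+\C_c$, and then to $\C_b$ and $\C_c$, gives
\begin{equation}\label{eq:basic}
\ell\ \ge\ k+s-g(\D_a)-g(\C_{bc}).
\end{equation}
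By~\eqref{eq:slack}, $g(\D_a)\le s_a+\omega_a$ and $g(\C_{bc})\le\max(s_b,s_c)+\theta_{bc}$. Hence $\ell\ge k-\omega_a-\theta_{bc}$.

Next, add the versions of~\eqref{eq:basic} for the indices $b$ and $c$, and apply~\eqref{eq:super} to $\C_{ab}$ and $\C_{ac}$:
\[
2\ell\ \ge\ 2k+2s-g(\C_{123})-g(\C_{ab}+\C_{ac})-g(\D_b)-g(\D_c).
\]
By~\eqref{eq:slack}, the four subtracted terms are at most $s+\tau$, $\;s_a+\sigma_a$, $\;s_b+\omega_b$ and $s_c+\omega_c$. So $2\ell\ge2k-(\tau+\sigma_a+\omega_b+\omega_c)$. This proves a).

\emph{Achievability:} Let $q>\nu$ and $L=1$. Define the integers
\begin{gather*}
x_{bc}=\max\big(0,\lfloor\Theta\rfloor-\tau-\omega_a\big),\qquad y=\min_a(\omega_a-\tau-x_{ab}-x_{ac}),\\
z_a=k_a-\tau-x_{ab}-x_{ac}-y .
\end{gather*}
They satisfy
\begin{equation}\label{eq:feas}
\tau+x_{ab}\le\theta_{ab},\qquad \tau+x_{ab}+x_{ac}\le\sigma_a,\qquad \tau+x_{ab}+x_{ac}+y\le\omega_a .
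\end{equation}
The first inequality follows from the first term in~\eqref{eq:Theta}. The second follows from the first inequality if $x_{ab}x_{ac}=0$, and from the second term in~\eqref{eq:Theta} otherwise. The third holds by the definition of $y$. It also follows that $y\ge0$ and $z_a\ge0$.

Let $\Hc$ be spanned by the following vectors:
\begin{itemize}
\item $\tau$ vectors of $\C_{123}$;
\item $x_{ab}$ vectors of $\C_{ab}$, for each of the three pairs;
\item the entries of $y$ triples $(h_1,h_2,h_3)\in\C_1\times\C_2\times\C_3$ with $h_1+h_2+h_3=0$;
\item $z_a$ vectors of $\C_a$, for each $a$.
\end{itemize}
Each triple spans at most two dimensions, so $\dim\Hc\le k-(2\tau+x_{12}+x_{13}+x_{23}+y)$. The quantity in parentheses equals $\min_a(\tau+\omega_a+x_{bc})$, which is at least $\lfloor\Theta\rfloor$.

It remains to choose the vectors. Write each vector or triple, in a basis of its space, with indeterminate coefficients. Receiver $a$ is assigned $k_a$ vectors. They range independently over copies of $\C_{123}$, $\C_{ab}$, $\C_{ac}$, $\D_a$ and $\C_a$, because $h_a$ ranges over $\D_a$.

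Fix an $a$-core $S$. By Rado's theorem~\cite{Rado}, subspaces $U_1,\dots,U_r$ have linearly independent representatives if $\dim\sum_{j\in J}U_j\ge|J|$ for all $J\subseteq[r]$. Any non-empty sum of the spaces assigned to receiver $a$ is one of
\[
\C_{123},\quad \C_{ab},\quad \C_{ac},\quad \C_{ab}+\C_{ac},\quad \D_a,\quad \C_a .
\]
The numbers of summands in these six cases are at most $\tau$, $\;\tau+x_{ab}$, $\;\tau+x_{ac}$, $\;\tau+x_{ab}+x_{ac}$, $\;\tau+x_{ab}+x_{ac}+y$ and $k_a$. By~\eqref{eq:feas}, Rado's condition holds after restriction to $S$.

So the determinant of the $k_a$ restricted vectors is a non-zero polynomial, of degree at most one in each indeterminate. There are at most $\nu$ such determinants. Since $q>\nu$, some assignment makes all of them non-zero, and the encoder is valid by Corollary~\ref{cor:lin}. With a), this proves b).

For $L=2$, repeat the argument with each space $W$ replaced by $W^2$. All the parameters double, the number of cores is unchanged, and $2\Theta$ is an integer. The cost is then $k-\Theta$. For c), apply this over $\F_{q^{L/2}}$, noting that extension of scalars changes none of the ranks.
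\end{proof}

\begin{note}
For $\C_3=0$, formula~\eqref{eq:Theta} gives $\Theta=\theta_{12}$, the parameter $\theta$ of~\cite{PM}.
\end{note}

\emph{Example~\ref{ex:tri} Revisited:} A core can lie inside a single block, so $\tau=\theta_{ab}=0$, while $\sigma_a=\omega_a=2\epsilon$. Thus $\Theta=2\epsilon$ and the cost is $4\epsilon$. The expression $6\epsilon-\sum\theta_{ab}$ equals $6\epsilon$, so it is not a lower bound. Now multiply the three matrices on the right by a square Cauchy matrix. Then $\theta_{ab}=\sigma_a=\omega_a=2\epsilon$ and $\tau=0$. The cost becomes $3\epsilon$ while the expression becomes $0$, so it is not achievable either.

\section{Broadcasting to Any Number of Receivers}\label{sec:many}

As just seen, the cost depends on the basis of the message as well as on the arrangement of the codes. Replacing each $A_i$ by $A_iG$, with $G\in GL_n(\F_q)$, corresponds to precoding the file before the storage code is applied. We now find the cost for almost every $G$.

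\begin{defn}
Let $\beta$ be the minimum of $\Ex[\dim W]$ over all probability distributions on subspaces $W\subseteq\F_q^n$ such that
\[
\Ex[\dim(W\cap\C_i)]\ \ge\ k_i\quad\text{for all }i\in[K].
\]
\end{defn}

This is a finite linear program, and its value does not change under precoding.

\begin{thm}\label{thm:typ}
\begin{enumerate}[a)]
\item Every instance satisfies $\ell_L\ge\beta$ for all $L$.
\item For all $n$, $K$ and $\eta\in(0,1)$ there is a $q_0$ with the following property. For every prime power $q\ge q_0$, every $\epsilon$ and all $A_1,\dots,A_K$ over $\F_q$, the instance $A_1G,\dots,A_KG$ has $\ell_1\le\beta+\eta$ for all but a fraction $\eta$ of the matrices $G\in GL_n(\F_q)$.
\end{enumerate}
\end{thm}

\subsection{Lower Bound}

For a basis $b_1,\dots,b_n$ of $\F_q^n$, let $F_j=\langle b_1,\dots,b_j\rangle$ and $F_0=0$. For a subspace $C$, let $J(C)=\{j:C\cap F_j\ne C\cap F_{j-1}\}$. Then $\dim(C\cap F_j)=|J(C)\cap[j]|$.

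\begin{lem}\label{lem:flag}
For every profile $g$ there are a basis and numbers $1\ge\lambda_1\ge\dots\ge\lambda_n\ge0$ such that $\sum_j\lambda_j=g(\F_q^n)$ and $g(C)\le\sum_{j\in J(C)}\lambda_j$ for every subspace $C$.
\end{lem}
\begin{proof}
Put $U_0=0$. While $U_{t-1}\neq\F_q^n$, choose $U_t\supsetneq U_{t-1}$ to maximize
\[
\mu_t=\frac{g(U_t)-g(U_{t-1})}{\dim U_t-\dim U_{t-1}}\ \in[0,1].
\]
Then $\mu_{t+1}\le\mu_t$, since otherwise $U_{t+1}$ would have been a better choice than $U_t$. Take a basis in which each $U_t$ is some $F_j$, and put $\lambda_j=\mu_t$ when $b_j\in U_t\setminus U_{t-1}$. The $\lambda_j$ sum to $g(\F_q^n)$. By~\eqref{eq:super} and the maximality of $\mu_t$,
\begin{align*}
g(C\cap U_t)-g(C\cap U_{t-1})&\le g\big((C\cap U_t)+U_{t-1}\big)-g(U_{t-1})\\
&\le\mu_t\big(\dim(C\cap U_t)-\dim(C\cap U_{t-1})\big).
\end{align*}
Summing over $t$ completes the proof.
\end{proof}

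\begin{proof}[Proof of Theorem~\ref{thm:typ}a)]
Apply Lemma~\ref{lem:flag} to the profile of a valid encoder of cost $\ell$. Let $W=F_j$ with probability $\lambda_j-\lambda_{j+1}$ for $0\le j\le n$, where $\lambda_0=1$ and $\lambda_{n+1}=0$. Then $\Ex[\dim W]=g(\F_q^n)\le\ell$, and $\Ex[\dim(W\cap\C_i)]=\sum_{j\in J(\C_i)}\lambda_j\ge g(\C_i)\ge k_i$.
\end{proof}

\subsection{Achievability with Non-Linear Encoders}

The encoder sends a fraction $\lambda_j$ of the $j$th symbol in a suitable basis. These fractions must survive the linear combinations taken by the receivers. The next lemma provides this over every large field, including prime fields.

\begin{lem}\label{lem:quant}
For all $r$ and $\delta>0$, the following holds for every sufficiently large $q$ and all $a_1,\dots,a_r\in\F_q$. There are sets $B_\lambda\subseteq\F_q$ and maps $Q_\lambda$ on $\F_q$, for $0\le\lambda\le1$, such that:
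\begin{enumerate}[(i)]
\item $0\in B_\lambda\subseteq B_{\lambda'}$ whenever $\lambda\ge\lambda'$;
\item $Q_\lambda$ takes at most $q^{\lambda+\delta}$ values, and $Q_\lambda(u)=Q_\lambda(v)$ implies $u-v\in B_\lambda$;
\item the sumset $a_1B_\lambda+\dots+a_rB_\lambda$ has at most $q^{1-\lambda+\delta}$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:quant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typ}b)]
For an optimal random subspace $W$, the function $g(C)=\Ex[\dim(W\cap C)]$ is a profile. Lemma~\ref{lem:flag} gives a basis and non-increasing weights with $\sum_j\lambda_j=\beta$ and $\sum_{j\in J(\C_i)}\lambda_j\ge k_i$. After row operations, the rows of $A_i$ are
\[
c_{ij}=\sum_{u\le j}a_{iju}b_u,\qquad j\in J(\C_i).
\]
Apply Lemma~\ref{lem:quant} with $r=Kn^2$ and $\delta=\eta/(2n(K+1))$ to the list of all the $a_{iju}$, with repetitions, padded with zeros.

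The first part of the packet is $\big(Q_{\lambda_j}(b_jGX)\big)_{j\in[n]}$, which costs at most $\beta+n\delta$. Suppose that $X$ and $X'$ have the same first part, and put $Y=G(X-X')$. For $u\le j$ we have $b_uY\in B_{\lambda_u}\subseteq B_{\lambda_j}$, so $c_{ij}Y\in\sum_{u\le j}a_{iju}B_{\lambda_j}$. Hence $A_iY$ lies in a set $D_i\subseteq\F_q^{m_i}$ that does not depend on $G$, with
\[
|D_i|\ \le\prod_{j\in J(\C_i)}q^{1-\lambda_j+\delta}\ \le\ q^{m_i-k_i+n\delta}.
\]

Let $N_i$ be the set of non-zero vectors in $D_i$ of the form $A_iGe$, where $e$ has Hamming weight at most $k_i$. There are at most $2^nq^{k_i}$ such $e$. For $e\ne0$ and uniform $G$, the vector $Ge$ is uniform among non-zero vectors, so $\Pr[A_iGe\in D_i]\le2|D_i|q^{-m_i}$. Thus $\Ex|N_i|\le2^{n+1}q^{n\delta}$. By Markov's inequality, all but a fraction $\eta$ of the $G$ satisfy $|N_i|\le2^{n+1}Kq^{n\delta}/\eta$ for every $i$.

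For such a $G$, color $\F_q^{m_i}$ greedily with $2|N_i|+1$ colors, so that vectors whose difference is in $N_i$ receive different colors. The second part of the packet lists the colors of $A_1GX,\dots,A_KGX$. A pair $X,X'$ as in Lemma~\ref{lem:valid} would have $A_iG(X-X')\in N_i$ and equal colors, which is impossible. So the encoder is valid. Its cost is at most
\[
\beta+(K+1)n\delta+K\log_q(2^{n+3}K/\eta),
\]
which is at most $\beta+\eta$ for large $q$.
\end{proof}

\begin{example}
Consider the pairwise sharing pattern of MBR codes. Suppose that each $\C_i$ is spanned by a subset of one common basis, and that no basis vector is used three times. Suppose also that each pair shares $b$ vectors, where $(K-1)b\ge2\epsilon$. Then $\beta=K\epsilon$. For the upper bound, let $W$ be the span of the shared vectors with probability $2\epsilon/((K-1)b)$, and zero otherwise. For the lower bound, each pivot of $W\cap\C_i$ is a pivot of $W$ used by $\C_i$, so $\sum_i\dim(W\cap\C_i)\le2\dim W$.
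\end{example}

\subsection{Suboptimality of Linear Encoding}

\begin{thm}\label{thm:gap}
\begin{enumerate}[a)]
\item In Example~\ref{ex:four}, $\ell_\infty^{\lin}\ge24/7$ for every choice of the $u_{ij}$. As $q\to\infty$, a fraction $1-o(1)$ of the choices have $\ell_1\le10/3+o(1)$.
\item Fix $K\ge2$, $\epsilon$ and $m\ge K^2\epsilon^2$. Let $A_1,\dots,A_K$ be independent and uniform among the $m\times2m$ matrices of rank $m$. With probability $1-o(1)$ as $q\to\infty$, we have $\ell_1\le4\epsilon+o(1)$ and $\ell_1^{\lin}\ge K\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $W=\F_q^n$ with probability $2/3$ in a) and $2\epsilon/m$ in b), and $W=0$ otherwise. This shows that $\beta\le10/3$ and $\beta\le4\epsilon$, respectively. Both families are invariant under precoding, so the upper bounds follow from Theorem~\ref{thm:typ}.

a) Let $\Hc$ be valid. For each $i$, fix an $i$-core $S_i$, and let $v_i\ne0$ be a vector of the three-dimensional code $\C_i$ that vanishes on $S_i$. By Corollary~\ref{cor:lin}, there is a $2L$-dimensional $\Hc_i\subseteq\Hc\cap\C_i^L$ on which restriction to $S_i$ is injective. In particular, $v_i\otimes t\notin\Hc_i$ for $t\neq0$.

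Since $\C_i\cap\C_j=\langle u_{ij}\rangle$, we can write $\Hc_i\cap\Hc_j=u_{ij}\otimes T_{ij}$, where $T_{ij}\subseteq\F_q^L$ and $\dim T_{ij}\ge4L-\dim\Hc$. The map
\[
\bigoplus_{i<j}T_{ij}\to\Hc,\qquad (t_{ij})\mapsto\sum_{i<j}u_{ij}\otimes t_{ij},
\]
is injective. Indeed, an element of its kernel has all $t_{ij}$ equal to a single $t$. Then $\C_1\otimes t\subseteq\Hc_1$, so $v_1\otimes t\in\Hc_1$ and $t=0$. Therefore $\dim\Hc\ge6(4L-\dim\Hc)$, that is, $\dim\Hc\ge24L/7$.

b) If $\ell_1^{\lin}<K\epsilon$, then some subspace of dimension $h=K\epsilon-1$ meets every $\C_i$ in dimension at least $2\epsilon$. There are at most $q^{2mh}$ subspaces of dimension $h$. Each contains at most $q^{2\epsilon h}$ subspaces of dimension $2\epsilon$, and each of those lies in $\C_i$ with probability at most $q^{-2\epsilon m}$. So the event has probability at most $q^{2mh+2K\epsilon(h-m)}=q^{2K\epsilon h-2m}\le q^{-2}$.
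\end{proof}

The order of the gap in b) is the largest possible. For large $q$, serving the receivers separately is linear and costs at most $K$ times the optimum.

\section{Undecidability for Five Receivers}\label{sec:undec}

In this section $q=2$, $K=5$ and $\epsilon=1$. We consider instances in which each $m_i\ge2$ and $\C_i\cap\C_j=0$ for $i\ne j$. By Lemma~\ref{lem:profile}, these satisfy $\ell_L\ge g(\C_1)+g(\C_2)\ge4$.

\begin{thm}\label{thm:undec}
No algorithm decides, for such an instance, whether $\ell_\infty=4$. No algorithm decides whether $\ell_L=4$ for some $L$. Both statements also hold for linear encoders.
\end{thm}

Let $\Pc$ be a finite set of polynomials over $\F_2$ in non-commuting variables $z_1,\dots,z_r$, whose linear span does not contain $1$. A \emph{solution} of $\Pc$ is a tuple $\mathbf z$ of binary $d\times d$ matrices, for some $d\geq1$, with $p(\mathbf z)=0$ for all $p\in\Pc$. An \emph{approximate solution} is a sequence of tuples, of possibly different sizes $d$, along which $\rho(p(\mathbf z))/d\to0$ for all $p\in\Pc$.

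\begin{constr}\label{con:five}
Let $D\ge2$ bound the degrees in $\Pc$. Put $s=r+1$, and let $z_s$ denote the constant $1$. Let $V_1$ be the space of polynomials of degree less than $D$. Let $V_2$ be the space of polynomials of degree at most $D$, modulo the span of $\Pc$.

Let $\mathcal B$ be the ring of $s\times s$ matrices over $\F_8$, with matrix units $e_{ab}$. Fix $\zeta\in\F_8$ with $\zeta^3=\zeta+1$. Put $J=\sum_{a<s}e_{a,a+1}$ and $u=\sum_{a\le s}z_a\otimes e_{aa}$. On the $\F_2$-space $M=(V_1\otimes\mathcal B)\oplus(V_2\otimes\mathcal B)$, define
\begin{align*}
T(v_1,v_2)&=\big((\zeta+J)v_1,\ \ uv_1+(\zeta+1+J)v_2\big),\\
T'(v_1,v_2)&=\big((\zeta+1+\zeta e_{s1})v_1,\ \ (\zeta+\zeta e_{s1})v_2\big).
\end{align*}
Let $\phi_1=(1,0)$ and $\phi_2=(0,1)$ in $M$. Let $\mathcal M=M^{N+1}$, with components indexed by $0,\dots,N$. Operators on $M$ act on $\mathcal M$ componentwise, and we identify $M$ with component $0$. Define $B_1,\dots,B_5:\mathcal M^2\to\mathcal M$ by sending $(x,y)$ to
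\[
x,\qquad y,\qquad x+y,\qquad x+Ty,\qquad x+T'y .
\]

Put $\gamma_1=(0,\phi_1)$ and $\gamma_2=(0,\phi_2)$. Choose $N$ and a basis $\gamma_3,\dots,\gamma_n$ of $\mathcal M^2$ with the following property:
\begin{itemize}
\item[$(*)$] for distinct $j,j'\ge3$, the pairs of components $(\gamma_j^{(c)},\gamma_{j'}^{(c)})$, $1\le c\le N$, span $M^2\times M^2$.
\end{itemize}
Let $A_i$ be the binary matrix whose $j$th column is $B_i\gamma_j$.
\end{constr}

A basis satisfying $(*)$ exists for large $N$, and so can be found by search. Indeed, $2(N+1)\dim M$ uniform vectors form a basis with probability above $1/4$, while each of the $O(N^2)$ pairs violates $(*)$ with probability at most $2^{4\dim M-N}$.

\begin{lem}\label{lem:ring}
The codes of Construction~\ref{con:five} intersect trivially in pairs, and $T,T'$ are invertible. The ring generated by $I$, $T$ and $T'$ contains the maps $R_a(v_1,v_2)=(0,z_av_1)$ for $1\le a\le s$.
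\end{lem}
\begin{proof}
The operators $T$, $T'$, $T+I$ and $T'+I$ are block triangular, and each diagonal block is a non-zero scalar plus a nilpotent. Both diagonal blocks of $T+T'$ are $1+J+\zeta e_{s1}$. This is invertible because $(J+\zeta e_{s1})^s=\zeta\ne1$. Hence any two of the $B_i$ together form a bijection of $\mathcal M^2$. Since the $\gamma_j$ span $\mathcal M^2$, the first claim follows.

The operator $(T')^8$ acts on the two summands as the scalars $\zeta+1$ and $\zeta$. Their minimal polynomials over $\F_2$ are distinct irreducible cubics. So the ring contains multiplication by every pair of scalars from $\F_8$, including the projections onto the summands. It therefore contains each block of $T$ and $T'$ separately. As $J$ and $e_{s1}$ generate $\mathcal B$ over $\F_8$, it contains left multiplication by $\mathcal B$ on either summand. Finally, $\sum_be_{ba}\,u\,e_{ab}=z_a$.
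\end{proof}

\begin{prop}\label{prop:red}
The instance of Construction~\ref{con:five} has the following properties.
\begin{enumerate}[a)]
\item If $\Pc$ has a solution, then $\ell_L^{\lin}=4$ for some $L$. If it has an approximate solution, then $\ell_\infty^{\lin}=4$.
\item If $\ell_L=4$ for some $L$, then $\Pc$ has a solution. If $\ell_\infty=4$, then it has an approximate solution.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendices~\ref{app:complete} and~\ref{app:sound}.
\end{proof}

\begin{fact}[Kharlampovich~\cite{Kh}]\label{fact:kh}
There is a finitely presented solvable group whose word problem is undecidable.
\end{fact}

\begin{fact}[Slobodskoi~\cite{Sl}; see {\cite[Thm.~2.1]{BW}}]\label{fact:sl}
There is a finitely presented group in which it is undecidable whether a given word is trivial in every finite quotient.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
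Let $\Gamma$ be a finitely presented group and $w$ a non-empty word. Take variables $g,g'$ for each generator and its inverse, and four more variables $y_1,y_2,y_3,y_4$. Let $\Pc_w$ consist of all $gg'-1$ and $g'g-1$, the polynomial $v-1$ for each relator $v$, and
\begin{equation}\label{eq:last}
y_1(w-1)y_2+y_3(w-1)y_4-1 .
\end{equation}
The span of $\Pc_w$ does not contain $1$. This is because only~\eqref{eq:last} involves the $y_j$, and the other polynomials vanish when all variables equal $1$.

We use two observations. First, if a permutation matrix $P$ moves $t$ points, then $t/2\le\rho(P-I)\le t$. Second, if $w-1$ is assigned a $d\times d$ matrix of rank $t$, then the $y_j$ can be chosen so that~\eqref{eq:last} has rank at most $\max(0,d-2t)$. To see this, make the two products diagonal $0/1$ matrices with disjoint supports.

Let $\Gamma$ be the group of Fact~\ref{fact:kh}. If $w=1$ in $\Gamma$, then $1$ lies in the ideal generated by $\Pc_w$, so there is no approximate solution. Suppose that $w\ne1$. Solvable groups are amenable, so there are finite sets $\Phi\subseteq\Gamma$ with $|g\Phi\setminus\Phi|=o(|\Phi|)$ for every generator $g$. Extend each partial map $x\mapsto gx$ on $\Phi$ to a permutation, and let $g'$ be its inverse. Each relator then moves $o(|\Phi|)$ points, and $w$ moves all but $o(|\Phi|)$ points. The two observations give an approximate solution. By Proposition~\ref{prop:red}, each of $\ell_\infty=4$ and $\ell^{\lin}_\infty=4$ is equivalent to $w\ne1$.

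Now let $\Gamma$ be the group of Fact~\ref{fact:sl}. A solution gives a homomorphism to the finite group $GL_d(\F_2)$ under which $w$ is non-trivial. Conversely, if $w$ is non-trivial in a finite quotient, then it moves every point in the regular action of that quotient, and the observations give a solution. Proposition~\ref{prop:red} now yields the remaining claims.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have determined the cost of broadcasting sparse updates for every instance with three receivers. For any number of receivers, we have determined it asymptotically for almost every basis of the message. Three is the largest number of receivers for which linear encoders are always optimal, and with five receivers the exact value of the cost cannot be computed.

Two questions remain open. $1)$ Is there an algorithm for the exact cost of every instance with four receivers? Theorems~\ref{thm:typ} and~\ref{thm:gap} apply to this case, but they do not settle it. $2)$ Can the cost $\beta$ be approached with explicit precoders, efficient decoding and moderate field sizes? The value of $q_0$ given by our proof is very large.

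\begin{thebibliography}{99}
\bibitem{PM} N. Prakash and M. M\'edard, ``Communication cost for updating linear functions when message updates are sparse: Connections to maximally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018; arXiv:1605.01105.
\bibitem{SRKR} N. B. Shah, K. V. Rashmi, P. V. Kumar, and K. Ramchandran, ``Distributed storage codes with repair-by-transfer and nonachievability of interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{NSR} P. Nakkiran, N. B. Shah, and K. V. Rashmi, ``Fundamental limits on communication for oblivious updates in storage networks,'' arXiv:1409.1666.
\bibitem{GN} S. Ghosh and L. Natarajan, ``Codes for updating linear functions over small fields,'' arXiv:1901.02816.
\bibitem{GKN} S. Ghosh, P. Krishnan, and L. P. Natarajan, ``Blind updates in coded caching,'' arXiv:2010.10464.
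\bibitem{SJ} H. Sun and S. A. Jafar, ``On the capacity of computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{YJ3} Y. Yao and S. A. Jafar, ``The capacity of 3 user linear computation broadcast,'' arXiv:2206.10049.
\bibitem{YJK} Y. Yao and S. A. Jafar, ``On the generic capacity of $K$-user symmetric linear computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, pp.~3693--3717, 2024.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Sun4} H. Sun, ``Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio,'' arXiv:2610.42023.
\bibitem{SunK} H. Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, and T. Tao, ``Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities,'' \emph{Math. Res. Lett.}, vol.~17, 2010.
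\bibitem{HN} G. Harder and M. S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.
\bibitem{LS} E. Lubetzky and U. Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.
\bibitem{Bag} ``Undecidability of bag query containment and unconditional linear information inequalities,'' arXiv:2612.24918.
\bibitem{KY} L. K\"uhne and G. Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv:2206.03465.
\bibitem{Rei} M. Reineke, ``Every projective variety is a quiver Grassmannian,'' \emph{Algebr. Represent. Theory}, vol.~16, 2013.
\bibitem{Rin} C. M. Ringel, ``Quiver Grassmannians for wild acyclic quivers,'' \emph{Proc. Amer. Math. Soc.}, vol.~146, 2018.
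\bibitem{Rado} R. Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.
\bibitem{Kh} O. G. Kharlampovich, ``A finitely presented solvable group with unsolvable word problem,'' \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, vol.~45, 1981.
\bibitem{Sl} A. M. Slobodskoi, ``Undecidability of the universal theory of finite groups,'' \emph{Algebra i Logika}, vol.~20, 1981.
\bibitem{BW} M. R. Bridson and H. Wilton, ``The triviality problem for profinite completions,'' \emph{Invent. Math.}, vol.~202, 2015; arXiv:1401.2273.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

For a set $P\subseteq\F_q$ containing $0$, write $\bar P=P+P-P-P$ and $P^+=\bar P+a_1\bar P+\dots+a_r\bar P$. Put $P_0=\{0,1\}$ and $P_{s+1}=P_s^+$.

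Every element of $P_s$ is the value at $(a_1,\dots,a_r)$ of an integer polynomial of degree at most $s$, whose coefficients have absolute values summing to at most $(4r+4)^s$. So $\log|P_s|$ is bounded by a polynomial in $s$ that depends only on $r$. It therefore cannot grow by a factor $1+\delta$ at every step. Hence some $P=P_s$ satisfies
\[
2\le|P|\le c(r,\delta),\qquad |P^+|\le|P|^{1+\delta},
\]
where $c(r,\delta)$ does not depend on the field or on the $a_u$.

Let $R\subseteq\F_q$ be non-empty. On average over $\xi\in\F_q$, the equation $x+\xi p=x'+\xi p'$ has at most $|R||P|+|R|^2|P|^2/q$ solutions with $x,x'\in R$ and $p,p'\in P$. By the Cauchy--Schwarz inequality, some $\xi$ satisfies
\[
\frac1{|R+\xi P|}\ \le\ \frac1{|R||P|}+\frac1q .
\]
Starting from $R_0=\{0\}$, we obtain nested sets $R_t=\xi_1P+\dots+\xi_tP$ with $1/|R_t|\le|P|^{-t}+2/q$.

Given $\lambda$, let $t$ be the largest integer with $|P|^t\le q^{1-\lambda}$, and put $B_\lambda=\bar R_t$. Then (i) holds. Property (iii) holds because the sumset lies in $\xi_1P^++\dots+\xi_tP^+$, which has at most $|P|^{t(1+\delta)}\le q^{1-\lambda+\delta}$ elements.

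For (ii), take a maximal family of disjoint translates $z+R_t$. It has at most $q/|R_t|\le|P|q^\lambda+2$ members, and this is at most $q^{\lambda+\delta}$ for large $q$. By maximality, each $u\in\F_q$ lies in $z+R_t-R_t$ for some $z$ in the family. Let $Q_\lambda(u)$ be such a $z$. Then $Q_\lambda(u)=Q_\lambda(v)$ implies $u-v\in\bar R_t$. \qed

\section{Proof of Proposition~\ref{prop:red}, Part a)}\label{app:complete}

Put $\Omega=\mathcal M\otimes\F_2^L$. A message with rows $X_j$ determines $(x,y)=\sum_j\gamma_j\otimes X_j\in\Omega^2$, and receiver $i$ holds $B_i(x,y)$.

Let $\mathbf z$ be any tuple of binary $d\times d$ matrices. Regard $\mathcal B$ as a ring of binary $3s\times3s$ matrices, and put $h=3sd$. Choose monomials, including $1$, that represent a basis of $V_2$. Substitute $\mathbf z$ into these monomials and into the monomials of $V_1$, and read $\otimes$ as the Kronecker product. Stacking the two results gives a linear map $v\mapsto\hat v$ from $M$ to binary $2h\times h$ matrices, with $[\hat\phi_1\ \hat\phi_2]=I$.

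The same substitution in the formulas for $T$ and $T'$ gives $2h\times2h$ matrices $\hat T$ and $\hat T'$. We have $\widehat{T'v}=\hat T'\hat v$. The difference $\widehat{Tv}-\hat T\hat v$ has zero upper block, and its lower block is a sum of terms $p(\mathbf z)\otimes b$ with $p\in\Pc$ and $b\in\mathcal B$.

Let $Z_1,\dots,Z_N$ be $h\times h$ matrices of indeterminates. For $v\in\mathcal M$, put
\[
P(v)=\widehat{v^{(0)}}+\sum_{c=1}^N\widehat{v^{(c)}}Z_c .
\]
We claim that $\det[P(B_i\gamma_j)\ \ P(B_i\gamma_{j'})]$ is a non-zero polynomial for every $i$-core $\{j,j'\}$. There are three cases.
\begin{itemize}
\item Suppose that $\{j,j'\}=\{1,2\}$. Then $i\ge2$, and the matrix is $[\widehat{R\phi_1}\ \widehat{R\phi_2}]$ for some $R\in\{I,T,T'\}$. It is block triangular with invertible diagonal blocks.
\item Suppose that $j,j'\ge3$. Write $v=B_i\gamma_j$ and $v'=B_i\gamma_{j'}$. By $(*)$, some $a_c\in\F_2$ satisfy $\sum_{c\ge1}a_c(v^{(c)},v'^{(c)})=(\phi_1,0)$. Adding $a_cZ$ to each $Z_c$ then adds $(\hat\phi_1Z,0)$ to $(P(v),P(v'))$. The same works for $(\phi_2,0)$, $(0,\phi_1)$ and $(0,\phi_2)$. So the pair can be made arbitrary.
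\item Suppose that $j\le2<j'$. Then $i\geq 2$, and $P(B_i\gamma_j)$ is constant and has full column rank, by the first case. The other matrix can be made arbitrary, by the second case.
\end{itemize}

Choose the $Z_c$ over a field $\F_{2^t}$ so that all these determinants are non-zero. Let $L=th$, and identify $\F_2^L$ with $\F_{2^t}^h$. Define $\pi:\Omega\to\F_{2^t}^{2h}$ by $\pi(v\otimes w)=P(v)w$. The encoder sends
\[
\pi x,\qquad \pi y,\qquad (\pi T-\hat T\pi)y .
\]
Since $\pi T'=\hat T'\pi$, these determine $\pi B_i(x,y)=\sum_jP(B_i\gamma_j)X_j$ for every $i$. A matrix $E$ as in Lemma~\ref{lem:valid} would satisfy $\sum_jP(B_i\gamma_j)E_j=0$, with $j$ running over an $i$-core. This forces $E=0$, so the encoder is valid.

The first two parts together cost $4$. The third lies in the $\F_{2^t}$-span of the columns of the matrices $\widehat{Tv}-\hat T\hat v$, with $v$ in a basis of $M$. The total cost is therefore at most $4+C\max_{p\in\Pc}\rho(p(\mathbf z))/d$, where $C$ depends only on $\Pc$. Both claims follow. \qed

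\section{Proof of Proposition~\ref{prop:red}, Part b)}\label{app:sound}

We use Ruzsa's triangle inequality, which in characteristic two reads $|A+B|\,|C|\le|A+C|\,|C+B|$ \cite[Ch.~2]{TV}. We also use the following two results.

\begin{fact}[Balog--Szemer\'edi--Gowers; {\cite[Cor.~6.20]{TV}}]\label{fact:bsg}
There is an absolute constant $c$ with the following property. A bipartite graph with parts $\X,\Y$ and at least $|\X||\Y|/\kappa$ edges has subsets $\X'\subseteq\X$ and $\Y'\subseteq\Y$, each of relative size at least $(2\kappa)^{-c}$, such that every $x\in\X'$ and $y\in\Y'$ are joined by at least $(2\kappa)^{-c}|\X||\Y|$ walks of length three.
\end{fact}

\begin{fact}[Gowers, Green, Manners and Tao~\cite{GGMT}]\label{fact:pfr}
If a non-empty subset $A$ of a finite binary vector space has $|A+A|\le\kappa|A|$, then $A$ is covered by at most $2\kappa^{12}$ cosets of a subspace of size at most $|A|$.
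\end{fact}

Suppose that $\ell_\infty=4$, and take valid encoders whose costs tend to $4$. Encoding several blocks separately preserves the cost, so we may assume that $L\to\infty$. We write $a\lesssim b$ for $a\le2^{o(L)}b$. Define $\Omega$ and $(x,y)$ as in Appendix~\ref{app:complete}. Put $F=\langle\phi_1,\phi_2\rangle\otimes\F_2^L$ and $\mu=|\Omega|2^{-2L}$. Below, $R$ denotes any of $I,T,T'$.

\emph{Step 1: A large set with small projections.} Let $\mathcal S\subseteq\Omega^2$ be the image of a largest fiber of the encoder under the linear surjection $X\mapsto(x,y)$. Then $|\mathcal S|\gtrsim\mu^2$. By Lemma~\ref{lem:valid}, $B_i\mathcal S$ meets each coset of a certain $2L$-dimensional subspace at most once, so $|B_i\mathcal S|\le\mu$. For $i=2$, that subspace can be taken to be $F$.

Put $\X=B_1\mathcal S$ and $\Y=B_2\mathcal S$. Both have size $\gtrsim\mu$, and $\mathcal S$ is a bipartite graph between them of density $\gtrsim1$. Take $\X'$ and $\Y'$ from Fact~\ref{fact:bsg}. A walk $x,y',x',y$ gives
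\[
x+Ry=(x+Ry')+(x'+Ry')+(x'+Ry).
\]
The three terms lie in $B_i\mathcal S$ for the index $i\in\{3,4,5\}$ corresponding to $R$. For fixed $x$ and $y$, distinct walks give distinct triples, since $R$ is invertible. Hence $\mu^2|\X'+R\Y'|\lesssim\mu^3$. The triangle inequality now gives
\[
|\Y'+R\Y'|\ \le\ \frac{|\X'+\Y'|\,|\X'+R\Y'|}{|\X'|}\ \lesssim\ \mu .
\]

\emph{Step 2: A nearly invariant complement of $F$.} The case $R=I$ and Fact~\ref{fact:pfr} give a subspace $U$ with $|U|\le\mu$, one coset of which contains a set $\Y''\subseteq\Y'$ of size $\gtrsim\mu$. An element of $\Y''+R\Y''$ has at most $|U\cap RU|$ representations as such a sum. So $|U\cap RU|\ge|\Y''|^2/|\Y''+R\Y''|\gtrsim\mu$, which means that
\begin{equation}\label{eq:inv}
\dim(U+RU)-\dim U=o(L).
\end{equation}

The sums of an element of $\Y''$ and an element of $U\cap F$ are distinct and lie in one coset of $U$. So $|U\cap F|\le|U|/|\Y''|\lesssim1$. Also, $\dim U=\dim\Omega-2L-o(L)$. By removing and then adding $o(L)$ dimensions, we may therefore assume that $\Omega=U\oplus F$, and~\eqref{eq:inv} remains true.

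The operators on $M$ that satisfy~\eqref{eq:inv} are closed under sums and products. By Lemma~\ref{lem:ring}, they include every $R_a$. Let $\pi$ be the projection onto $F$ with kernel $U$, and let $\approx$ mean that the difference has rank $o(L)$. Then $\pi R_a\approx\pi R_a\pi$.

\emph{Step 3: The approximate solution.} We define $L\times L$ matrices that depend linearly on a polynomial $p$. For $\deg p<D$, let $\Lambda_1(p)w$ be the $\phi_1$-coordinate of $\pi((p,0)\otimes w)$. For $\deg p\le D$, let $\Lambda_2(p)w$ be the $\phi_2$-coordinate of $\pi((0,p)\otimes w)$. Then $\Lambda_2(1)=I$, and $\Lambda_2(p)=0$ for $p\in\Pc$.

Apply $\pi R_a\approx\pi R_a\pi$ to $(p,0)\otimes w$ and take $\phi_2$-coordinates. Since $R_a\phi_1=(0,z_a)$ and $R_a\phi_2=0$, we obtain
\[
\Lambda_2(z_ap)\ \approx\ \Lambda_2(z_a)\Lambda_1(p)\qquad(\deg p<D).
\]
The case $z_s=1$ gives $\Lambda_2(p)\approx\Lambda_1(p)$. By induction on the degree of a monomial, and then by linearity,
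\[
\Lambda_2(p)\ \approx\ p\big(\Lambda_2(z_1),\dots,\Lambda_2(z_r)\big)\qquad(\deg p\le D).
\]
So the matrices $\Lambda_2(z_a)$ form an approximate solution of $\Pc$.

\emph{The exact case.} If $\ell_L=4$, then $|\mathcal S|\ge\mu^2$ in Step~1. This forces $\mathcal S=\X\times\Y$ and $|\X|=|\Y|=|\X+R\Y|=\mu$. Hence the translates $\X+Ry$, for $y\in\Y$, all coincide. The subspace $U=\{v:\X+v=\X\}$ has at most $\mu$ elements and contains $R(\Y+\Y)$. Taking $R=I$ shows that $\Y$ is a coset of $U$. It follows that $RU=U$ and $\Omega=U\oplus F$. Step~3 now holds with equality throughout and gives a solution. \qed

\end{document}
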